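\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed,booktabs}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}

\title{Axion-like particle--meson production in semileptonic $\tau$ decays
without a resonance model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate $\tau^-\to P^-a\,\nu_\tau$, with $P=\pi,K$, for an axion-like
particle $a$ with arbitrary flavor-diagonal couplings to gluons, quarks and
leptons. The vector form factors are expressed through the measured $\pi\pi$
and $K\pi$ ones over the whole decay region. For a light axion their
normalization follows from the topological susceptibility. With a purely
gluonic coupling, the corrections are of order $m_{u,d}$ for the pion and, in
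addition, of order $m_s/N_C$ for the kaon. We also derive the one-loop vector
and scalar form factors. At this order an OZI-violating loop cancels most of
the $K\pi$ absorptive part of the axion--kaon scalar form factor. For the
gluonic QCD axion we find
$f_a^2\BR(\tau^-\to\pi^-a\nu_\tau)=7.4(9)(4)\times10^{-5}$~GeV$^2$ and
$f_a^2\BR(\tau^-\to K^-a\nu_\tau)=1.8(1)(5)\times10^{-5}$~GeV$^2$, with errors
from $m_u/m_d$ and from the remaining theory. The pion rate is 1.7 times the
existing resonance-model prediction, and we identify the origin of the
difference.
\end{abstract}

\noindent PACS numbers: 13.35.Dx, 14.80.Va, 12.39.Fe, 11.40.Ha

\section{Introduction}

The absence of CP violation in the strong interaction is explained if the QCD
vacuum angle is a dynamical field, the axion~\cite{PQ,WW}. Its defining
interaction is $aG\tilde G/f_a$. Most ultraviolet completions also couple it
to quarks and leptons. If the mass is left free, one speaks of an axion-like
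particle (ALP), and we use this name for both cases.

Belle~II and a super tau-charm facility~\cite{STCF} can look for ALPs in very
large samples of hadronic $\tau$ decays. The rates of
$\tau^-\to(\pi/K)^-a\nu_\tau$ for the gluonic coupling were obtained by Hao,
Duan and Guo~\cite{Hao} and by Bai, Hao and Guo~\cite{Bai}. They combine the
$\pi^0$-$\eta$-$\eta'$-$a$ mixing of $U(3)$ chiral theory~\cite{Gao} with
three vector and two scalar resonance multiplets. The mixing has since been
extended to next-to-next-to-leading order and applied to the photon
coupling~\cite{Li}. Emission from the lepton line was calculated separately by
Ema {\it et al.}~\cite{Ema}. The hadronic predictions thus rest on a resonance
model, whose error is not quantified in Ref.~\cite{Bai}. They also leave out
the quark couplings and the interference with the lepton line.

Three earlier ideas allow us to remove these restrictions. Notari, Rompineve
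and Villadoro showed that the $a\pi\to\pi\pi$ amplitude is a rescaled $\pi\pi$
amplitude, up to $O(m_\pi^2/s)$, to all orders in the chiral
expansion~\cite{NRV}. The leading term of our pion relation is the analogue of
their result for the weak current. To control the corrections and to reach the
kaon, we use vertices that are irreducible with respect to the pseudoscalar
densities. This technique was developed by Shore and Veneziano for the $U_A(1)$
problem and is reviewed in Ref.~\cite{Shore}. Finally, we keep track of the
weak vertex under ALP-dependent field redefinitions, as in
Refs.~\cite{Bauer,ADG}.

Our main result is Eqs.~\eqref{main} and \eqref{rem}, which give both vector
form factors in terms of measured ones, together with the order of the
remainders. It is supplemented by the one-loop amplitudes \eqref{pi1} and
\eqref{K1}, and by the decay distribution \eqref{width} for general couplings.
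We work to first order in $1/f_a$ and neglect long-distance electromagnetic
corrections.

\section{Effective Lagrangian and ALP--meson mixing}

We start from
\begin{equation}\label{L0}
\mathcal L_a=c_G\frac{a}{f_a}\,\omega+\frac{\partial_\mu a}{f_a}\sum_f
\left(k_f^L\bar f_L\gamma^\mu f_L+k_f^R\bar f_R\gamma^\mu f_R\right),
\qquad \omega=\frac{\alpha_s}{8\pi}G\tilde G ,
\end{equation}
with $f=u,d,s,\tau,\nu_\tau$. With $\cO_q=\bar qi\gamma_5q$ and
$j_q^\mu=\bar q\gamma^\mu\gamma_5q$, our sign convention is
\begin{equation}\label{anom}
\partial\cdot j_q=2m_q\cO_q+2\omega .
\end{equation}
The redefinition $f_{L,R}\to e^{ik_f^{L,R}a/f_a}f_{L,R}$ removes the derivative
terms. Including the Fermi interaction, for $D=d,s$, one obtains
\begin{align}
\mathcal L&=\frac{a}{f_a}\left(J-c_\tau m_\tau\bar\tau i\gamma_5\tau\right)
-\left[\frac{G_FV_{uD}}{\sqrt2}\left(1+ic_W\frac{a}{f_a}\right)
\bar\nu_\tau\gamma_\mu(1-\gamma_5)\tau\;\bar D\gamma^\mu(1-\gamma_5)u
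+{\rm h.c.}\right],\label{L1}\\
J&=\tilde c_G\,\omega-\sum_qc_qm_q\cO_q
=c_G\,\omega-\frac12\sum_qc_q\,\partial\cdot j_q ,\label{J}
\end{align}
where
\begin{equation}
c_f=k_f^R-k_f^L,\qquad \tilde c_G=c_G-c_u-c_d-c_s,\qquad
c_W=k_\tau^L-k_\nu^L+k_u^L-k_D^L .
\end{equation}
The case of Refs.~\cite{Hao,Bai}, which we call gluonic, has $c_G=1$ and all
other couplings zero. We abbreviate
\begin{equation}
\hat m=\frac{m_u+m_d}{2},\quad \varepsilon=\frac{m_d-m_u}{m_d+m_u},\quad
c_+=c_G-c_u-c_d,\quad c_-=\varepsilon c_G-c_u+c_d .
\end{equation}
Eliminating $\omega$ with the $u$ and $d$ versions of Eq.~\eqref{anom},
weighted by $(1\pm\varepsilon)/2$, gives a third exact form of the source,
\begin{equation}\label{J3}
J=\frac{\hat m}{2}c_-(\cO_u-\cO_d)
-\frac{\hat m}{2}\left[\varepsilon c_-+(1-\varepsilon^2)c_G\right](\cO_u+\cO_d)
+\frac{c_+}{4}\,\partial\cdot(j_u+j_d)-\frac{c_s}{2}\,\partial\cdot j_s .
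\end{equation}

We define the mixing directly in QCD, through the response of the densities
$\cO_q$ to the ALP field. Let
$\Pi_{XY}(k^2)=i\int d^4x\,e^{ikx}\langle0|TX(x)Y(0)|0\rangle$, where an index
$q$ stands for $\cO_q$ and subtractions respect the chiral Ward identities. We
set
\begin{equation}\label{xi}
\xi_q=\frac{\Pi_{qJ}(m_a^2)}{\Sigma_0},\qquad
\theta_\pi=\frac{F_\pi}{2f_a}(\xi_u-\xi_d),\qquad
\theta_K=\frac{F_\pi}{f_a}(\xi_u-\xi_s),
\end{equation}
with $\Sigma_0=F_\pi^2m_\pi^2/(2\hat m)$, $F_\pi=92.2$~MeV and
$m_\pi=m_{\pi^0}$.

At zero momentum, Eq.~\eqref{anom} implies the Ward identities
$m_q\Pi_{q\omega}(0)=\chi_t$ and
$\Pi_{q,\partial\cdot j_r}(0)=-2\delta_{qr}\langle\bar qq\rangle$~\cite{Shore}.
Here $\chi_t=-\Pi_{\omega\omega}(0)$ is the topological susceptibility. For a
massless ALP we therefore have, exactly,
\begin{equation}\label{xi0}
\xi_q=\frac{1}{\Sigma_0}\left(c_G\frac{\chi_t}{m_q}
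+c_q\langle\bar qq\rangle\right),\qquad
\chi_t\equiv\frac{\kappa}{4}(1-\varepsilon^2)F_\pi^2m_\pi^2 .
\end{equation}
The two-loop calculation of Ref.~\cite{GV} gives $\kappa=0.96(1)$.

For the dependence on $m_a$ we use leading-order (LO) $U(3)$ chiral
theory~\cite{KL}. Write the meson field as $U=e^{i\Phi}$ with
$\Phi_{qq}=\phi_q$, so that $\cO_q=\Sigma_0\phi_q$. The quadratic Lagrangian is
\begin{equation}
\frac{F_\pi^2}{4}\sum_q\left[(\partial\phi_q)^2
-\mu_q^2\Big(\phi_q+c_q\frac{a}{f_a}\Big)^2\right]
-\frac{F_\pi^2M_0^2}{12}\Big(\sum_q\phi_q-\tilde c_G\frac{a}{f_a}\Big)^2 ,
\end{equation}
where $\mu_{u,d}^2=(1\mp\varepsilon)m_\pi^2$, $\mu_s^2=2m_K^2-m_\pi^2$, and
$M_0$ is the anomalous singlet mass. The field equations are solved by
$\phi_q=\xi_qa/f_a$ with
\begin{equation}\label{xiLO}
\xi_q=\frac{Y-c_q\mu_q^2}{\mu_q^2-m_a^2},\qquad
Y=\frac{c_G+m_a^2\sum_rc_r/(\mu_r^2-m_a^2)}
{3/M_0^2+\sum_r1/(\mu_r^2-m_a^2)} .
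\end{equation}
The denominator of $Y$ is a rational function of $m_a^2$. Its poles are the
$\mu_r^2$, its zeros are the squared masses of $\pi^0$, $\eta$ and $\eta'$, and
its value at the origin is $F_\pi^2/(2\chi_t)$. Factorizing it, we find for the
gluonic ALP
\begin{equation}\label{xiG}
\xi_u-\xi_d=\kappa Z\,\frac{\varepsilon m_\pi^2}{m_\pi^2-m_a^2},\qquad
\xi_u-\xi_s=\kappa Z\,\frac{\mu_d^2-m_a^2}{2(m_\pi^2-m_a^2)}\,
\frac{\mu_s^2-\mu_u^2}{\mu_s^2-m_a^2},
\end{equation}
where
\begin{equation}
Z=\frac{1-m_a^2/\mu_s^2}{(1-m_a^2/m_\eta^2)(1-m_a^2/m_{\eta'}^2)} .
\end{equation}
We evaluate these expressions with the physical $\kappa$ and the physical
masses. The normalization at $m_a=0$ is then that of Eq.~\eqref{xi0}, and the
poles are in the right places. The immediate vicinity of the poles, where
$\theta_P$ is not small, is excluded.

We shall also use the {\it light limit}, $m_u,m_d,m_a^2\to0$ at fixed ratios
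and fixed $m_s$. In this limit Eq.~\eqref{xiLO} reduces to
\begin{equation}\label{xibar}
\bar\xi_{u,d}=\frac12\left(c_+\pm\frac{c_-m_\pi^2}{m_\pi^2-m_a^2}\right),
\qquad\bar\xi_s=-c_s ,
\end{equation}
and we denote the corresponding angles by $\bar\theta_P$.

\section{Decay amplitudes and form factors}

Let $p$ and $k$ be the momenta of $P^-$ and $a$. We define $Q=p+k$, $s=Q^2$,
$t=(p_\tau-k)^2$ and $\Delta=m_a^2-m_P^2$. By parity, only the vector current
$V^\mu=\bar D\gamma^\mu u$ contributes to emission from the hadronic side,
\begin{equation}\label{H}
H^\mu=\frac{i}{f_a}\int d^4x\,e^{ikx}\langle P^-|TV^\mu(0)J(x)|0\rangle
=\left[(k-p)^\mu-\frac{\Delta}{s}Q^\mu\right]F_+^{Pa}(s)
+\frac{Q^\mu}{s}F_S^{Pa}(s).
\end{equation}
Our $F_S$ corresponds to $\Delta^{\rm Phy}_{Du}F_0$ of Ref.~\cite{Bai}. The
amplitude $H^\mu_{P\pi^0}=\langle P^-\pi^0|V^\mu|0\rangle$ is decomposed in the
same way.

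The phases matter for the interference terms. We fix them by
$\langle P^-|\bar D\gamma^\mu(1-\gamma_5)u|0\rangle=-i\sqrt2F_Pp^\mu$ and
$\langle0|\cO_u|\pi^0\rangle>0$. At LO the left-handed current is proportional
to
\[
-i(U^\dagger\partial U)_{uD}=\partial\Phi_{uD}-\frac i2\left[(\phi_u-\phi_D)\,
\partial\Phi_{uD}-\Phi_{uD}\,\partial(\phi_u-\phi_D)\right]+\dots
\]
Hence $F_+^{\pi\pi^0}=\sqrt2F_V(s)$ with $F_V(0)=1$, and
$F_+^{K\pi^0}(0)\simeq1/\sqrt2$. We always take $F^{K\pi^0}_{+,S}$ in the
isospin limit, where they equal $F_{+,S}^{\bar K^0\pi^-}/\sqrt2$.

Emission from the $\tau$ involves only the decay constant $F_P$. With
$l=p_\tau-k$, the Dirac equations give
\[
\bar u_\nu\slashed p(1-\gamma_5)(\slashed l+m_\tau)\gamma_5u_\tau
=\bar u_\nu(1+\gamma_5)(t-m_\tau^2+m_\tau\slashed k)u_\tau .
\]
We add this graph and the $c_W$ contact term to Eq.~\eqref{H}. Using
$\slashed Q\to m_\tau$ between the spinors, the full amplitude is
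\begin{equation}\label{amp}
\mathcal M=\frac{G_FV_{uD}}{\sqrt2}\,
\bar u_\nu(1+\gamma_5)\left(\cA\,m_\tau+\cB\,\slashed k\right)u_\tau ,
\end{equation}
where, with $g=\sqrt2F_P/f_a$,
\begin{equation}\label{AB}
\cA=\frac{F_S^{Pa}-(s+\Delta)F_+^{Pa}}{s}+g(c_W+c_\tau),\qquad
\cB=2F_+^{Pa}-gc_W-\frac{gc_\tau m_\tau^2}{m_\tau^2-t}.
\end{equation}
With $v=m_\tau^2+m_P^2-s-t$ and the short-distance factor $S_{\rm EW}$, the
spin average yields
\begin{align}\label{width}
\frac{d^2\Gamma}{ds\,dt}=\frac{G_F^2|V_{uD}|^2S_{\rm EW}}{256\pi^3m_\tau^3}
\Big\{&m_\tau^2(m_\tau^2-s)|\cA|^2+2m_\tau^2v\,{\rm Re}(\cA\cB^*)\nonumber\\
&+\left[v(m_\tau^2+m_a^2-t)-m_a^2(m_\tau^2-s)\right]|\cB|^2\Big\}.
\end{align}
No approximation to the strong dynamics enters Eqs.~\eqref{amp}--\eqref{width}.

\paragraph{Vector form factors at arbitrary $s$.}
Let $\Lambda\simeq1$~GeV be the scale of the non-Goldstone spin-zero states,
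and define
\[
\delta_l=\frac{m_\pi^2+m_a^2}{\Lambda^2},\qquad
\delta_s=\frac{m_K^2-m_\pi^2}{\Lambda^2},\qquad
\bar c=\max\left(|\tilde c_G|,|\xi_u+\xi_d|,|\xi_s|\right).
\]
Our main result is that, with no expansion in $s$,
\begin{equation}\label{main}
F_+^{Pa}(s)=\theta_P\,F_+^{P\pi^0}(s)\left[1+O(\delta_l)\right]
+\frac{F_\pi}{f_a}R_P(s),
\end{equation}
where
\begin{equation}\label{rem}
R_\pi=O\!\left(\bar c\,\varepsilon\,\frac{m_\pi^2}{\Lambda^2}\right),\qquad
R_K=O(\xi_s\delta_s)+O\!\left(\bar c\,\frac{\delta_s}{N_C}\right).
\end{equation}
The derivation assumes two standard properties of QCD.
\begin{itemize}
\item[(i)] Once their Goldstone poles are removed, vertex functions can be
expanded in the quark masses and in $k^2$ on the scale $\Lambda$, up to
logarithms. This is the hypothesis behind chiral perturbation theory.
\item[(ii)] These vertices obey the usual $1/N_C$ counting. This is needed only
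for the kaon.
\end{itemize}

For any operator $X$, let $\cF[X](s,k^2)$ be the coefficient of $(k-p)^\mu$ in
$i\int d^4x\,e^{ikx}\langle P^-|TV^\mu(0)X(x)|0\rangle$, the other basis vector
being $Q^\mu$. We define vertices $\gamma_u,\gamma_d,\gamma_s,\gamma_\omega$ by
\begin{equation}\label{gam}
\cF[\cO_r]=\frac{F_\pi}{\Sigma_0}\sum_q\gamma_q\Pi_{qr},\qquad
\cF[\omega]=\frac{F_\pi}{\Sigma_0}\sum_q\gamma_q\Pi_{q\omega}
+F_\pi\gamma_\omega .
\end{equation}
By linearity, Eqs.~\eqref{J} and \eqref{xi} give the identity
\begin{equation}\label{ident}
F_+^{Pa}=\frac{F_\pi}{f_a}
\Big(\sum_q\gamma_q\xi_q+\tilde c_G\gamma_\omega\Big)_{k^2=m_a^2}.
\end{equation}

These vertices have no Goldstone poles. To see this, let
$G_q^n=\langle0|\cO_q|n\rangle$ for $n=\pi^0,\eta,\eta'$, whose widths we
neglect. The residue of $\Pi_{qr}$ at $k^2=m_n^2$ is proportional to
$G^n_qG^n_r$. The inverse matrix $\Pi^{-1}$ is therefore regular there, and
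$\Pi^{-1}G^n$ vanishes. The residue of $\cF[\cO_r]$ is proportional to $G_r^n$,
so the $\gamma_q$ are regular. Comparing residues in the first of
Eqs.~\eqref{gam} gives
\begin{equation}\label{lsz}
F_+^{Pn}(s)=\frac{F_\pi}{\Sigma_0}\sum_q\gamma_q(s,m_n^2)\,G_q^n .
\end{equation}
This relation in turn cancels the pole in $\gamma_\omega$. Property (i) thus
applies to all four vertices. In the isospin limit
$G^{\pi^0}=(1,-1,0)\,\Sigma_0/F_\pi$, so Eq.~\eqref{lsz} implies
\begin{equation}\label{ref}
(\gamma_u-\gamma_d)(s,m_a^2)=F_+^{P\pi^0}(s)\left[1+O(\delta_l)\right].
\end{equation}

Next, combine charge conjugation with the exchange $u\leftrightarrow D$. The
current $\bar D\gamma^\mu u$ is odd under this operation. The field
$\bar Di\gamma_5u$, which creates $P^-$, is even. So are $\omega$ and the
density of the third flavor $D'$, while $\cO_u$ and $\cO_D$ are exchanged. The
operation is a symmetry of QCD when $m_u=m_D$, and therefore
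\begin{equation}\label{odd}
\gamma_u+\gamma_D,\quad\gamma_{D'},\quad\gamma_\omega\;=\;O(m_D-m_u).
\end{equation}

For the pion, we write the bracket in Eq.~\eqref{ident} as
\begin{equation}
\tfrac12(\gamma_u-\gamma_d)(\xi_u-\xi_d)
+\left[\tfrac12(\gamma_u+\gamma_d)(\xi_u+\xi_d)+\gamma_s\xi_s
+\tilde c_G\gamma_\omega\right].
\end{equation}
The first term gives $\theta_\pi F_+^{\pi\pi^0}$ by Eq.~\eqref{ref}. Every
vertex in the square bracket is $O(m_d-m_u)$ by Eq.~\eqref{odd}. This is the
stated order of $R_\pi$.

For the kaon, we write it as
\begin{equation}\label{Ksplit}
(\gamma_u-\gamma_d)(\xi_u-\xi_s)+(\gamma_u+\gamma_d+\gamma_s)\,\xi_s
+\left[\gamma_d(\xi_u+\xi_d-2\xi_s)+\tilde c_G\gamma_\omega\right].
\end{equation}
The first term gives $\theta_KF_+^{K\pi^0}$. The second is $O(\xi_s\delta_s)$
by Eq.~\eqref{odd}. At leading order in $1/N_C$, the irreducible vertices
consist of one quark loop, which here carries only the flavors $u$ and $s$.
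Attaching $\cO_d$ or $\omega$ costs a factor $1/N_C$. Since Eq.~\eqref{odd}
holds for every $N_C$, both $\gamma_d$ and $\gamma_\omega$ are
$O(\delta_s/N_C)$. This completes the derivation of Eqs.~\eqref{main} and
\eqref{rem}.

For a light ALP with $c_s=0$, Eq.~\eqref{xi0} gives $\xi_s=O(m_u/m_s)$. The
measured $K\pi$ form factor then accounts for $SU(3)$ breaking to {\it all}
orders in $m_s$ at leading order in $1/N_C$. Likewise, the relation holds to
all orders in $1/N_C$ in the $SU(3)$ limit. Neither the $K\eta$ nor the
$K\eta'$ form factor is needed.

\paragraph{The pion amplitude at one loop.}
At low $s$ the remainders and the scalar form factors can be calculated. We
first use two-flavor chiral perturbation theory at $O(p^4)$~\cite{GL84}, with
the source in the form \eqref{J3}.

For the isovector density, the only irreducible graph with both the source and
the current is a two-pion bubble. Its source vertex has no derivatives, so the
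bubble vanishes for equal pion masses. In the graph with a $\pi^0$ propagator,
the $P$-wave part of the four-pion vertex and the $\ell_6$ vertex give a
coefficient of $(k-p)^\mu$ that does not depend on $k^2$. This coefficient is
therefore the on-shell $F_V(s)$. The vector Ward identity fixes the
longitudinal part.

The isoscalar density enters only through $\ell_7$. This coupling has no
derivatives and affects only the $\pi^0$ pole, with
$\hat m\langle0|\cO_u+\cO_d|\pi^0\rangle
=2\varepsilon\ell_7m_\pi^4/F_\pi$~\cite{GL84}. The terms of Eq.~\eqref{J3}
proportional to $c_-$ add up to $\frac14c_-\partial\cdot(j_u-j_d)$, whose pion
matrix element is $\frac12c_-F_\pi m_\pi^2$.

The isoscalar axial currents do not occur at $O(p^2)$. At $O(p^4)$ they act at
tree level, through $\Box a\,\langle\chi_-\rangle$ and
$\partial_\mu a\,\langle u^\mu\chi_+\rangle$ in the standard
notation~\cite{KL}. Both contributions are proportional to $m_d-m_u$.
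Altogether,
\begin{align}
H^\mu_{\pi a}&=\sqrt2\,\theta^{(4)}\left\{(k-p)^\mu+[F_V(s)-1]
\Big[(k-p)^\mu-\frac{\Delta}{s}Q^\mu\Big]\right\}
+\frac{F_\pi}{f_a}\,\varepsilon m_\pi^2\,b_2\,k^\mu ,\label{pi1}\\
\theta^{(4)}&=\frac{F_\pi}{2f_a}\,\frac{m_\pi^2}{m_\pi^2-m_a^2}
\left[c_--2\varepsilon(1-\varepsilon^2)\,c_G\,\ell_7\frac{m_\pi^2}{F_\pi^2}
+\varepsilon\,b_1m_a^2\right].\label{th4}
\end{align}
The real constants $b_{1,2}$ are the coefficients of the two operators. They
are linear in $c_+$ and $c_s$ and independent of $m_{u,d}$.

All one-loop chiral logarithms are thus absorbed in the measured $F_\pi$,
$m_\pi$ and $F_V$. For the gluonic axion and the value $\ell_7=0.0065$ used in
Ref.~\cite{GV}, the bracket in Eq.~\eqref{th4} equals $0.976\,\varepsilon$.
This differs from $\kappa\varepsilon$ by $2\%$, as expected for a remainder of
order $m_\pi^2/\Lambda^2$.

\paragraph{The kaon amplitude at one loop.}
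Here we take the light limit. Let $H_q^\mu$ be the amplitude \eqref{H} for the
source $\frac12\partial\cdot j_q$ at $k^2=0$. The pion pole gives
$H_u-H_d=(F_\pi/f_a)H_{K\pi^0}$. In Eq.~\eqref{J3}, the first term survives
only through this pole, the second vanishes, and the last two are regular at
$k^2=0$. For any $s$, $m_s$ and $N_C$ it follows that
$H_{Ka}=\sum_q\bar\xi_qH_q$, or
\begin{equation}\label{Kexact}
H_{Ka}^\mu=\bar\theta_KH^\mu_{K\pi^0}+(c_++2c_s)H_d^\mu
-c_s(H_u+H_d+H_s)^\mu .
\end{equation}

The currents $j_d$ and $j_u+j_d+j_s$ commute with $\bar s\gamma^\mu u$. The last
two terms can therefore be calculated with an external axial field
proportional to $\partial_\mu a$, with no contact terms. We do so in
three-flavor chiral perturbation theory. The singlet field first appears at
$O(p^4)$, where it gives a local term proportional to $m_K^2k^\mu$.

The $d$-flavored field commutes with the kaon field and with the weak source.
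Since $\Box a=0$, it does not change the classical solution, and $H_d$ vanishes
at $O(p^2)$. It enters the one-loop functional only through the term
$\frac{1}{16}F_\pi^2\langle[u_\mu,\zeta][u^\mu,\zeta]\rangle$ for the
fluctuation $\zeta$, defined by $U=ue^{i\zeta}u$. With $\phi_d=a/f_a$, this
term contains
\[
\frac{F_\pi^2}{4}\,\partial_\mu\phi_d\,\partial^\mu\Phi_{us}\,
\zeta_{sd}\zeta_{du},\qquad\text{so that}\qquad
T(\bar K^0\pi^-\to K^-a)=-\frac{k\cdot p}{\sqrt2F_\pi f_a}.
\]
This is the $d$-quark part of the known tree-level axion--kaon
amplitude~\cite{NRV,Wang}.

Tadpoles and $O(p^4)$ vertices again give multiples of $m_K^2k^\mu$. The only
other graph is the $\bar K^0\pi^-$ bubble, with weak vertex $(l_\pi-l_K)^\mu$.
Since $T$ does not depend on the loop momentum, this graph is proportional to
$Q^\mu$. Contracting it with $Q_\mu$ and using
$Q\cdot(l_\pi-l_K)=l_\pi^2-l_K^2$ shows that it equals
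$-T\,m_K^2\bar J(s)\,Q^\mu/s$, where
\begin{equation}
\bar J(s)=\frac{1}{16\pi^2}\left[1-\Big(1-\frac{m_K^2}{s}\Big)
\ln\Big(1-\frac{s+i0}{m_K^2}\Big)\right].
\end{equation}
The complete $O(p^4)$ amplitude in the light limit is therefore
\begin{equation}\label{K1}
H_{Ka}^\mu=\bar\theta_KH^\mu_{K\pi^0}+\frac{F_\pi}{\sqrt2f_a}\left[b\,k^\mu
+(c_++2c_s)\frac{m_K^2(s-m_K^2)}{2F_\pi^2\,s}\,\bar J(s)\,Q^\mu\right].
\end{equation}
The real constant $b$ is proportional to $m_K^2$ and contains a singlet
low-energy constant. Its part from $H_d$ violates the OZI rule.

At this order $R_K$ is independent of $s$. The energy dependence of $F_+^{Ka}$
is that of $\bar\theta_KF_+^{K\pi^0}$ even for $N_C=3$. The scalar form factor,
in contrast, acquires a new absorptive part that contains no unknown constant.

\section{Phenomenology of ALP--meson production in $\tau$ decays}

We begin with $c_\tau=c_W=0$. Integrating Eq.~\eqref{width} over $t$ gives a
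vector contribution proportional to $\lambda^{3/2}(s,m_P^2,m_a^2)|F_+^{Pa}|^2$,
where $\lambda$ is the K\"all\'en function. Up to the remainders in
Eq.~\eqref{main}, the ALP spectra are reweighted experimental
spectra~\cite{BellePi,BelleK}:
\begin{align}
\frac{d\Gamma_{\pi^-a}}{ds}&=\theta_\pi^2\,w_\pi(s)\,
\frac{d\Gamma_{\pi^-\pi^0}}{ds},&
w_\pi&=\left[\frac{\lambda(s,m_{\pi^-}^2,m_a^2)}
{\lambda(s,m_{\pi^-}^2,m_{\pi^0}^2)}\right]^{3/2},\label{specpi}\\
\frac{d\Gamma_{K^-a}}{ds}&=\frac12\,\theta_K^2\,w_K(s)\,
\frac{d\Gamma_{\bar K^0\pi^-}}{ds},&
w_K&=\left[\frac{\lambda(s,m_{K^-}^2,m_a^2)}
{\lambda(s,m_{K^0}^2,m_{\pi^-}^2)}\right]^{3/2}.\label{specK}
\end{align}
The factors $G_F$, $V_{uD}$ and $S_{\rm EW}$ have dropped out. These relations
refer to the vector parts. The scalar part is of second order in $m_{u,d}$ for
the pion. For the kaon it is a few percent of the rate~\cite{Bai}, well below
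our error, and we do not separate it.

Our inputs are $\BR(\pi^-\pi^0)=25.49\%$ and
$\BR(\bar K^0\pi^-)=0.838\%$~\cite{PDG}, together with
$\mu_s^2=0.472$~GeV$^2$. We take $m_u/m_d=0.465(24)$~\cite{FLAG}, that is,
$\varepsilon=0.365(22)$. Both spectra are strongly peaked, so we evaluate
$w_\pi$ at $\sqrt s=0.775$~GeV and $w_K$ at $0.892$~GeV. Table~\ref{tab} then
follows from Eq.~\eqref{xiG} by direct substitution, without a fit or a
numerical integration.

\begin{table}[htbp]
\centering
\begin{tabular}{ccccccc}
\toprule
& & & & \multicolumn{3}{c}{$f_a^2\BR$ ($10^{-5}$ GeV$^2$)}\\
\cmidrule{5-7}
Channel & $m_a$ (GeV) & $f_a\theta_P$ (MeV) & $w_P$ & This work &
With $\varepsilon=0.283$ & Ref.~\cite{Bai}\\
\midrule
$\pi^-a$ & 0   & 16.2   & 1.11 & 7.4(9)(4)   & 4.4  & 4.44\\
         & 0.1 & 36.7   & 1.05 & 36(4)(2)    & 21.6 & 21.8\\
         & 0.3 & $-5.3$ & 0.64 & 0.45(6)(13) & 0.27 & 0.34\\
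\midrule
$K^-a$   & 0   & 58.9   & 1.27 & 1.8(1)(5)   & 1.6  & 1.48\\
         & 0.1 & 81.7   & 1.14 & 3.2(2)(6)   & 2.6  & 2.35\\
         & 0.3 & 62.0   & 0.34 & 0.54(1)(34) & 0.56 & 0.74\\
\bottomrule
\end{tabular}
\caption{Branching ratios for the gluonic ALP. The first error is from
$m_u/m_d$ and the second is the theory estimate described in the text. The
next-to-last column is our formula with the isospin breaking used in
Ref.~\cite{Bai}.}
\label{tab}
\end{table}

The second error adds the following contributions in quadrature:
\begin{itemize}
\item the error of $\kappa$, and a relative error $\delta_l$ on the amplitude;
\item for the kaon, an error $\delta_s(\frac13+|\xi_s|)$ on $\xi_u-\xi_s$;
\item $30\%$ of $Z-1$, for higher orders in the mass dependence;
\item $25\%$ of $w_P-1$, for the use of the peak value.
\end{itemize}
We have applied the power counting of Eq.~\eqref{rem} to the ratio
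$R_P/F_+^{P\pi^0}$, in which the common resonance poles cancel. These errors
are estimates and not bounds. The last one dominates for $K^-a$ at
$m_a=0.3$~GeV, and it disappears if Eq.~\eqref{specK} is applied bin by bin.

For $m_a\le0.1$~GeV the pion rate is about 1.7 times that of Ref.~\cite{Bai},
with a hadronic uncertainty of $5$--$6\%$. The increase does not rely on the
peak approximation. For $m_a\le m_\pi$ one has $w_\pi(s)\ge1$ at every $s$.
With central inputs, Eq.~\eqref{specpi} alone then gives
$f_a^2\BR\ge6.7\times10^{-5}$~GeV$^2$ at $m_a=0$.

The difference has a simple origin. In Refs.~\cite{Hao,Bai} the resonance terms
multiply the LO mixing element, in which $m_d-m_u$ is taken from the kaon
masses through Dashen's theorem. This corresponds to
\[
\varepsilon=\frac{m_{K^0}^2-m_{K^+}^2+m_{\pi^+}^2-m_{\pi^0}^2}{m_{\pi^0}^2}
=0.283 ,
\]
or $m_u/m_d=0.56$. With this value our formulas reproduce their results for
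$m_a\le0.1$~GeV to about $10\%$ or better, which checks both calculations. The
exact identity \eqref{xi0} shows, however, that the normalization is set by the
true quark-mass ratio.

We turn to the forward-backward asymmetry. It is defined with the angle between
$P^-$ and the $\tau$ in the $P^-a$ rest frame. For $c_\tau=c_W=0$,
Eq.~\eqref{width} gives the usual expression
\begin{equation}
A_{FB}(s)=\frac{\lambda^{1/2}\,{\rm Re}\,(F_+^{Pa}F_S^{Pa*})}
{\frac13(1+2s/m_\tau^2)\,\lambda\,|F_+^{Pa}|^2+|F_S^{Pa}|^2},
\end{equation}
which depends on the phase of $F_S^{Pa}$. Below the $K\eta$ threshold and for
$m_\pi=0$, the one-loop $K\pi$ result~\cite{GL85} is
\[
{\rm Im}\,F_S^{K\pi^0}=-\frac{m_K^2}{\sqrt2}\,
\frac{(s-m_K^2)(5s+3m_K^2)}{8F_\pi^2\,s}\,{\rm Im}\,\bar J(s).
\]
Equation~\eqref{K1} then predicts, independently of $b$,
\begin{equation}\label{ratio}
\frac{{\rm Im}\,F_S^{Ka}}{\bar\theta_K\,{\rm Im}\,F_S^{K\pi^0}}
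=1-\frac{c_++2c_s}{\bar\xi_u-\bar\xi_s}\;\frac{4s}{5s+3m_K^2}.
\end{equation}
For the gluonic QCD axion, the ratio of couplings on the right is $1+m_u/m_d$.
The right-hand side is then $0.14$ at $\sqrt s=0.64$~GeV and $0.01$ at
$0.9$~GeV. It would be $1$ if the OZI rule held, as the single-trace resonance
couplings of Refs.~\cite{Hao,Bai} assume.

The small residual values are not significant, because terms of order
$m_\pi^2/m_K^2$ and $p^6$ have been dropped. The cancellation nevertheless
shows that the scalar form factor cannot be obtained by rescaling. It also
suggests that the $K_0^*(700)$ couples only weakly to this channel. In that
case $A_{FB}$ would change sign close to the $K^*(892)$ peak.

The lepton couplings can be included in closed form. Take $P=\pi$ and neglect
$m_\pi^2$ and $m_a^2$ in the kinematics. Let $x=s/m_\tau^2$, $y=t/m_\tau^2$ and
$\xi=\xi_u-\xi_d$. Equations~\eqref{AB} and \eqref{main} give
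\[
\cA/g=c_W+c_\tau-\tfrac12\xi F_V,\qquad
\cB/g=\xi F_V-c_W-\frac{c_\tau}{1-y}.
\]
In units of $g^2m_\tau^4$, the terms containing $c_\tau$ in the braces of
Eq.~\eqref{width} add up to
$c_\tau(c_\tau+2c_W-\xi\,{\rm Re}F_V)\,xy/(1-y)$. The other terms are
polynomials in $y$. Integrating over $0\le y\le1-x$, we obtain
\begin{align}\label{full}
\frac{d\BR_{\pi a}}{dx}=\BR(\tau\to\pi\nu_\tau)
\Big(\frac{m_\tau}{4\pi f_a}\Big)^2\bigg\{&\frac{(1-x)^2}{12}
\left[(1+2x)\,|\xi F_V-c_W|^2+3c_W^2\right]\nonumber\\
&+c_\tau\left(c_\tau+2c_W-\xi\,{\rm Re}F_V\right)x\,(x-1-\ln x)\bigg\}.
\end{align}
The $c_\tau^2$ term integrates to
$f_a^2\BR=1.8\times10^{-4}c_\tau^2$~GeV$^2$ and agrees with the massless limit
of Eq.~(II.5) of Ref.~\cite{Ema}. It is comparable to the gluonic rate, so the
two mechanisms must be added coherently when $c_\tau\sim c_G$. Their
interference changes sign across the $\rho$ peak and measures the sign of
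$c_\tau\xi$.

Finally, Eq.~\eqref{J3} constrains channels with more pions. Let $X$ be a
system of pions of which $n_0$ are neutral, and set $c_\tau=c_W=0$. In the light
limit, the first term of Eq.~\eqref{J3} gives $\bar\theta_\pi$ times the
$X\pi^0$ amplitude. The isoscalar terms have the opposite $G$ parity. They
therefore act through the axial weak current when the first term acts through
the vector one, and conversely. By parity, the two currents do not interfere in
the total rate. At leading order in $m_\pi^2$ and $m_a^2$, it follows that
\begin{equation}\label{multi}
\BR(\tau\to Xa\nu_\tau)\ge(n_0+1)\,\bar\theta_\pi^2\,
\BR(\tau\to X\pi^0\nu_\tau),
\end{equation}
where $n_0+1$ is the ratio of the identical-particle factors. The measured
two-, three- and four-pion modes~\cite{PDG} sum to $0.52\,\bar\theta_\pi^2$ on
the right-hand side. At this order, the total pionic yield is at least about
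twice that of $\pi^-a$ alone.

\section{Summary and outlook}

The vector form factors that dominate $\tau^-\to(\pi/K)^-a\nu_\tau$ do not
require a resonance model. They equal the measured $\pi\pi$ and $K\pi$ form
factors times mixing angles, which for a light axion are fixed by exact Ward
identities. The remainders have the order given in Eq.~\eqref{rem}. Together
with Eq.~\eqref{width}, this extends the predictions of Ref.~\cite{Bai} to all
the couplings in Eq.~\eqref{L0}, supplies an error estimate, and raises the
pion rate of a light gluonic ALP by a factor of 1.7. At one loop, most of the
$K\pi$ absorptive part of the gluonic axion's scalar form factor cancels.

Two points remain open. We have determined the scalar form factors only at low
energy and up to singlet constants, so the asymmetries in the resonance region
still need a coupled-channel dispersive treatment. The precision of the kaon
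rate is limited by the vertices $\gamma_d$ and $\gamma_\omega$ in
Eq.~\eqref{Ksplit}. They come from quark-disconnected correlators and could be
studied on the lattice. In the pion channel, the largest uncertainty for a light
ALP is now that of $m_u/m_d$.

\end{document}
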